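\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}

\newtheoremstyle{named}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{named*}{}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
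\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Obstructions and criteria for lattices of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A criterion set for a family $S$ of positive definite quadratic forms is a subfamily whose representability forces that of all of $S$. A family of numbers has a unique minimal criterion set, but a family of forms can have infinitely many, and their sizes can differ. Kim, Kim and Oh asked when these phenomena occur. We prove that for every family of bounded rank, over every totally real number field, the criterion sets are exactly the transversals of finitely many subsets of $S$. In particular, the sizes of the minimal criterion sets of $S$ form a finite set, and every nonempty finite set of positive integers arises in this way. We also establish the existence of finite criterion sets over every ring with involution that is finitely generated as an additive group. This covers non-maximal orders, Hermitian lattices and lattices with an action of a finite group.
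\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four-square theorem makes infinitely many assertions, one for each positive integer. It is a remarkable feature of positive definite quadratic forms that statements of this kind can always be tested on finitely many numbers. By the 15-Theorem of Conway--Schneeberger \cite{Bh}, a form with an integral matrix represents all positive integers as soon as it represents those up to $15$. The 290-Theorem of Bhargava--Hanke \cite{BH} does the same for all forms with integer coefficients.

One can ask just as well which \emph{forms} are represented by a given form. It is then convenient to speak about lattices; all lattices in this paper are positive definite. Let $S$ be a set of lattices. A lattice is \emph{$S$-universal} if it represents every member of $S$, and $\CC\subset S$ is an \emph{$S$-criterion set} if every $\CC$-universal lattice is $S$-universal. The basic result was proved over $\Z$ in \cite{KKO} and over number fields in \cite[Thm.~5.7]{CO}.

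\begin{named*}[{\bfseries Finiteness Theorem \normalfont(Kim--Kim--Oh, Chan--Oh)}]
Every set $S$ of quadratic lattices of bounded rank over the ring of integers of a totally real number field has a finite $S$-criterion set.
\end{named*}

So there are criterion sets that are minimal with respect to inclusion. Kim, Kim and Oh \cite{KKO} raised two questions about them, see also \cite{EKK,KLO}:
\begin{enumerate}[label=(\Roman*)]
\item For which $S$ is the minimal criterion set unique?
\item Do all minimal $S$-criterion sets have the same size? If not in general, then when?
\end{enumerate}

If $S$ consists of numbers, the matter is settled. Kala, Kr\'asensk\'y and Romeo \cite{KKR} proved that the minimal criterion set is unique and consists of the \emph{critical} elements, i.e.\ of those which are the only exception of some lattice. Kr\'asensk\'y and Romeo \cite{KR} showed how to search for these elements by escalation, and explicit bounds are studied in \cite{KMVY}.

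In higher rank, the known results concern particular sets $S$. Kominers \cite{Ko1,Ko2} proved uniqueness for the set of all binary and for the set of all octonary $\Z$-lattices. On the other hand, Elkies, Kane and Kominers \cite{EKK} found sets $S$ with minimal criterion sets of different sizes. Kim, Lee and Oh \cite{KLO} showed that the set of all $\Z$-lattices of rank $n\geq9$ has infinitely many minimal criterion sets, and that the discrepancy between the sizes can be made as large as one wishes by varying $S$. To our knowledge, no general description of the criterion sets has been available, and it has not even been known whether the minimal criterion sets of a \emph{fixed} $S$ have bounded size. The Finiteness Theorem gives no such bound. It is a statement of Noetherian type, and already the unit ideal of $\Z$ has irredundant generating sets of every finite positive size.

Our main result provides the description.

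\begin{named*}[{\bfseries Obstruction Theorem}]
Let $S$ be a set of quadratic lattices of bounded rank over a totally real number field. Then there are finitely many nonempty, pairwise incomparable sets $X_1,\dots,X_r\subset S$ such that:
\begin{enumerate}
\item For every $j$, some lattice represents all of $S\setminus X_j$ and no member of $X_j$.
\item Every lattice that is not $S$-universal fails, for some $j$, to represent any member of $X_j$.
\end{enumerate}
Consequently, $\CC\subset S$ is a criterion set if and only if it meets each $X_j$.
\end{named*}

We call the sets $X_j$ the \emph{obstructions} of $S$. They may be infinite, and they take over the role played by critical elements in rank one. Questions (I) and (II) now have answers valid for every $S$ (Theorem \ref{th:criteria}). The minimal criterion set is unique exactly when all obstructions are singletons, and there are finitely many minimal criterion sets exactly when all obstructions are finite. The sizes of the minimal criterion sets depend only on the way in which the $r$ obstructions intersect, and they never exceed $r$. This is the only restriction on the sizes:

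\begin{named*}[{\bfseries Size Theorem}]
A nonempty set of positive integers is the set of sizes of the minimal $S$-criterion sets, for some set $S$ of $\Z$-lattices of bounded rank, if and only if it is finite.
\end{named*}

Our proofs use nothing specific to rings of integers. We work over an arbitrary ring $\co$ with involution whose additive group is finitely generated, and both the Obstruction Theorem and the Finiteness Theorem are proved in this generality (Theorems \ref{th:obstructions} and \ref{th:finite}). Thus they hold for quadratic lattices over non-maximal orders, for Hermitian lattices over CM fields and definite quaternion algebras, and for lattices with an action of a given finite group. The earlier proofs of the Finiteness Theorem \cite{KKO,CO,KR} rest on the asymptotic local--global principle of Hsia--Kitaoka--Kneser \cite{HKK}. We need no local--global principle for lattices; the only arithmetic input consists of the theorems of Lagrange and Meyer. For Hermitian lattices over imaginary quadratic fields, a criterion for representing all positive integers was given in \cite{KKP}. In another direction, finite criteria exist for diagonal forms of higher degree \cite{Pr}, but not for general forms of higher degree \cite{KP}.

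Section \ref{se:prelims} fixes the setting. In Section \ref{se:reduction} we show that the lattices of bounded rank are parametrised by finitely many copies of $\N^s$. Section \ref{se:finite} combines this with escalation to prove the Finiteness Theorem over $\co$, and gives an application to polarised abelian varieties. In Section \ref{se:obstructions} we attach a monomial ideal to each lattice and deduce the Obstruction Theorem from a result of Maclagan. Finally, Section \ref{se:sizes} contains the proof of the Size Theorem and two questions.

\section{Preliminaries and notation}\label{se:prelims}

Here we introduce the objects of study, explain how the usual quadratic and Hermitian lattices fit in, and list the results that we quote. We put $\N=\{0,1,2,\dots\}$.

\subsection*{Lattices with operators}

Throughout the paper, $\co$ is a ring with $1$, not necessarily commutative, whose additive group is finitely generated, and $\alpha\mapsto\alpha^*$ is an involution of $\co$ (so $(\alpha\beta)^*=\beta^*\alpha^*$). By a \emph{form} on a left $\co$-module we mean a symmetric $\Z$-bilinear form $P$ which is \emph{invariant}, i.e.
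\[
P(\alpha x,y)=P(x,\alpha^*y)\qquad\text{for all }\alpha\in\co.
\]
The pull-back of $P$ along an $\co$-linear map $f$ is denoted by $f^*P$.

A \emph{lattice} is an $\co$-module $L$, free of finite rank over $\Z$, together with a positive definite integer-valued form $B$. We write $Q(x)=B(x,x)$, and \emph{rank} always means the rank over $\Z$. We say that $L$ \emph{represents} a lattice $N$, and write $N\to L$, if there is an $\co$-linear map from $N$ to $L$ preserving the forms. Orthogonal sums are denoted by $\perp$, and $L(k)$ is the module $L$ with the form $kB$. Sets of lattices are always understood as sets of isometry classes; there are only countably many such classes.

Let $M$ be an $\co$-module, free of finite rank over $\Z$, and $P$ a positive semidefinite integer-valued form on $M$. The radical of $P$ is a submodule, and the quotient by it is a lattice, which we denote by $[M,P]$. As $B$ is definite, we have:

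\begin{observation}\label{ob:semidefinite}
$[M,P]\to L$ if and only if $f^*B=P$ for some $\co$-linear map $f\colon M\to L$.
\end{observation}

A \emph{space} is a vector space $V$ over $\Q$, possibly of infinite dimension, with an action of $\co$ and a positive definite rational form $B$. Its \emph{submodules} are the $\co$-stable subspaces. Every vector lies in a finite-dimensional submodule $W$, and $V=W\perp W^\perp$ where $W^\perp$ is again a submodule. Hence $V$ is a semisimple module, and the image of $\co\otimes\Q$ in $\End(V)$ is a finite-dimensional semisimple algebra. So $V$ is the direct sum of finitely many isotypic components, and the projections onto them are given by elements of $\co\otimes\Q$. The components are mutually orthogonal, because the orthogonal projection onto a simple submodule is $\co$-linear.

\subsection*{Quadratic and Hermitian lattices}

Let $A$ be a finite-dimensional $\Q$-algebra with a positive involution, $\Tr\colon A\to\Q$ its trace, and $\co\subset A$ an order stable under the involution. If $(L,h)$ is a positive definite Hermitian lattice over $\co$ with values in $\frac12\co$, then $B=2\Tr\circ\, h$ turns $L$ into a lattice in our sense. We have $B(\alpha x,y)=2\Tr(\alpha h(x,y))$ and the trace pairing is nondegenerate, so $B$ determines $h$. Therefore the two notions of representation agree. Conversely, the form of any lattice is $2\Tr\circ\, h$ for a Hermitian form $h$ with values in $A$, and a positive integer multiple of $h$ takes values in $\co$.

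If $A$ is a totally real number field with the trivial involution, this gives the totally positive definite quadratic lattices. If $\co=\Z[G]$ for a finite group $G$, with $g^*=g^{-1}$, then our lattices are the integral $\Z$-lattices on which $G$ acts by isometries, and representations are required to be equivariant.

In the literature, the representing lattices are restricted in various ways. All the usual conventions are covered by the next definition.

\begin{definition}\label{de:admissible}
A class $\LL$ of lattices is \emph{admissible} if it is closed under orthogonal sums and under scaling by positive integers, and if for every lattice $T$ there are an integer $e\geq1$ and $U\in\LL$ with $T(e)\to U$.
\end{definition}

The class of all lattices is admissible, and so is the class of Hermitian lattices with values in $\co$. Over an order in a totally real field, the integer-valued, the classical, the free and the diagonal quadratic lattices form admissible classes. For the last two, note that every quadratic space has an orthogonal basis, so a scaled copy of any lattice lies in a diagonal one.

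\subsection*{Criterion sets, obstructions}

Let $S$ be a set of lattices and $\LL$ a class of lattices.

\begin{definition}
A set $\CC\subset S$ is an \emph{$(S,\LL)$-criterion set} if every $L\in\LL$ which represents all members of $\CC$ is $S$-universal. The \emph{exceptional set} of $L$ is
\[
X(L)=\{N\in S\mid N\not\to L\}.
\]
An \emph{obstruction} is a set that is minimal, with respect to inclusion, among the nonempty sets $X(L)$ with $L\in\LL$.
\end{definition}

Thus $\CC$ is a criterion set if and only if it meets every nonempty $X(L)$ with $L\in\LL$. At this point it is not clear that obstructions exist.

\subsection*{Classical tools}

Besides Lagrange's theorem and K\H{o}nig's lemma, we use the following four results.

\begin{named*}[{\bfseries Minkowski's reduction theory \normalfont\cite[Ch.~12]{Ca}}]
For every $m$ there are a constant $c_m$ and a rational polyhedral cone $\mathcal M_m$ of positive semidefinite $m\times m$ matrices such that every positive definite $\Z$-lattice of rank $m$ has a basis whose Gram matrix $G$ lies in $\mathcal M_m$ and satisfies
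\[
|G_{ij}|\leq\min(G_{ii},G_{jj}),\qquad G_{11}\cdots G_{mm}\leq c_m\det G.
\]
\end{named*}

We call such a basis \emph{reduced}.

\begin{named*}[{\bfseries Gordan's lemma \normalfont\cite[Thm.~16.4]{Sc}}]
The integral points of a rational polyhedral cone form a finitely generated monoid.
\end{named*}

\begin{named*}[{\bfseries Meyer's theorem \normalfont\cite[Ch.~6]{Ca}}]
An indefinite quadratic form over $\Q$ in five variables has a nontrivial rational zero.
\end{named*}

\begin{named*}[{\bfseries Maclagan's theorem \normalfont\cite[Thm.~1.1]{Ma}}]
In a polynomial ring in finitely many variables over a field, every set of pairwise incomparable monomial ideals is finite.
\end{named*}

\section{Reduction, models}\label{se:reduction}

The aim of this section is to parametrise the lattices of rank at most $n$. For $\co=\Z$ it suffices to apply Gordan's lemma to Minkowski's cone. In general we first have to control the action of $\co$. It turns out that a basis which is reduced without any regard to $\co$ already does this.

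\begin{lemma}\label{le:bounded}
Let $\alpha\in\co$ and $m\geq1$. The matrix of $\alpha$ in a reduced basis of a lattice of rank $m$ has entries bounded in terms of $\alpha$ and $m$ only.
\end{lemma}

\begin{proof}
All implied constants depend only on $\alpha$ and $m$. The element $\alpha\alpha^*$ is a root of a monic polynomial over $\Z$, and it acts on every lattice as a self-adjoint operator. Its eigenvalues are therefore bounded, and
\[
Q(\alpha^*x)=B(\alpha\alpha^*x,x)\ll Q(x).
\]

Let $x_1,\dots,x_m$ be a reduced basis with Gram matrix $G$. Every entry in the $l$th row of $G$ is at most $G_{ll}$ in absolute value. Hence a minor obtained by deleting the $k$th row and any column is $\ll\prod_{l\neq k}G_{ll}$. Dividing by $\det G$, we get
\begin{equation}\label{eq:inverse}
|(G^{-1})_{ik}|\ll 1/G_{kk}\qquad\text{for all }i,k.
\end{equation}

Write $\alpha x_j=\sum_i a_{ij}x_i$ and $\alpha^*x_k=\sum_l a'_{lk}x_l$. If $x_l^\vee$ denotes the dual basis, then $a'_{lk}=B(\alpha^*x_k,x_l^\vee)$ and $Q(x_l^\vee)=(G^{-1})_{ll}$. Since $a'_{lk}$ is an integer, the Cauchy--Schwarz inequality and \eqref{eq:inverse} give
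\[
|a'_{lk}|\leq (a'_{lk})^2\ll G_{kk}/G_{ll}.
\]
Consequently,
\[
|B(x_k,\alpha x_j)|=|B(\alpha^*x_k,x_j)|\leq\sum_l|a'_{lk}|\,G_{ll}\ll G_{kk}.
\]
Finally, $a_{ij}=\sum_k(G^{-1})_{ik}B(x_k,\alpha x_j)$, and this is bounded by \eqref{eq:inverse}.
\end{proof}

\begin{definition}
A \emph{model} is a tuple $(M;P_1,\dots,P_s)$, where $M$ is an $\co$-module, free of finite rank over $\Z$, and the $P_i$ are positive semidefinite integer-valued forms on $M$. For $k\in\N^s$ we put $P_k=k_1P_1+\dots+k_sP_s$.
\end{definition}

\begin{proposition}\label{pr:models}
For every $n$ there are an $s\geq1$ and finitely many models $(M;P_1,\dots,P_s)$ such that every lattice of rank at most $n$ is isometric to $(M,P_k)$ for one of these models and some $k\in\N^s$.
\end{proposition}

\begin{proof}
A reduced basis identifies a lattice of rank $m\leq n$ with $\Z^m$. Apply Lemma \ref{le:bounded} to additive generators of $\co$. It shows that only finitely many $\co$-module structures $M$ on $\Z^m$ arise in this way. For each of them, invariance is a system of rational linear conditions on the Gram matrix. So the invariant matrices in $\mathcal M_m$ form a rational polyhedral cone, and we let $P_1,\dots,P_s$ generate the monoid of its integral points. By adding zero forms we can make $s$ positive and the same for all models.
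\end{proof}

\section{Finite criteria, escalation}\label{se:finite}

We now prove the Finiteness Theorem over $\co$. Since it is stated for the class of all lattices, it holds for every smaller class as well.

\begin{theorem}\label{th:finite}
Let $S$ be a set of lattices of bounded rank. Then there is a finite $\CC\subset S$ such that every lattice representing all members of $\CC$ is $S$-universal.
\end{theorem}

The main step is to show that an increasing chain of lattices eventually stops representing new lattices of bounded rank (Proposition \ref{pr:chain}). The idea is to start from one representation of $(M,P_k)$ and to increase the entries of $k$ by using a fixed, highly symmetric sublattice of the chain. The first lemma provides this sublattice. Its proof removes the equations one at a time, in the manner of Birch \cite{Bi}.

\begin{lemma}\label{le:embedding}
Let $V$ be a space and $T$ a finite-dimensional space. Assume that for every simple submodule of $T$, the corresponding isotypic component of $V$ has infinite dimension. Then there is an $\co$-linear map $T\to V$ preserving the forms.
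\end{lemma}

\begin{proof}
Assume $T\neq0$. Let $\FF$ be the vector space of all rational forms on $T$, and let $B_T\in\FF$ be the given one. We call a subspace $\UU\subset\FF$ containing $B_T$ \emph{rich} if the following holds. Whenever $W\subset V$ is a finite-dimensional submodule and $\Omega\subset\UU\otimes\R$ is a nonempty open convex cone of positive definite forms, there is an $\co$-linear $f\colon T\to W^\perp$ with $f^*B\in\Omega$.

First we show that $\FF$ is rich. By the assumption, there is an injective $\co$-linear map $f_0\colon T\to W^\perp$. Put $\beta=f_0^*B$ and pick $\beta'\in\Omega$. Then $\beta'(x,y)=\beta(ux,y)$ for an $\co$-linear operator $u$ on $T\otimes\R$, which is self-adjoint and positive with respect to $\beta$. Its positive square root is a polynomial in $u$, hence $\co$-linear, and it pulls $\beta$ back to $\beta'$. The rational $\co$-linear operators are dense among the real ones. So $g^*\beta\in\Omega$ for one such operator $g$, and we take $f=f_0g$.

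Next, let $\UU$ be rich and let $\UU'$ be a hyperplane in $\UU$ containing $B_T$, say the kernel of a rational functional $\lambda$. We claim that $\UU'$ is rich. Let $W$ and $\Omega'\subset\UU'\otimes\R$ be given. Take a small ball in $\UU\otimes\R$ centred at a point of $\Omega'$. It spans an open convex cone $\Omega$ of positive definite forms with $\Omega\cap(\UU'\otimes\R)\subset\Omega'$, and $\lambda$ takes both signs on $\Omega$. We apply the richness of $\UU$ five times, each time adding the previous images to $W$. This yields maps $f_1,\dots,f_5$ into $W^\perp$ with mutually orthogonal images such that
\[
f_i^*B\in\Omega,\qquad \lambda(f_1^*B)<0,\qquad \lambda(f_i^*B)>0\quad(i\geq2).
\]
By Meyer's theorem, $\sum t_i^2\lambda(f_i^*B)=0$ for some rational $t_i$, not all zero. For $f=\sum t_if_i$, the form $f^*B=\sum t_i^2f_i^*B$ lies in $\Omega\cap\UU'\subset\Omega'$. This proves the claim.

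By descending induction on the dimension, the line $\Q B_T$ is rich. Hence there are maps $f_1,\dots,f_4$ with mutually orthogonal images and $f_i^*B=q_iB_T$, where $q_i>0$. Meyer's theorem for $\qf{q_1,q_2,q_3,q_4,-1}$ gives rational $t_i$ with $\sum t_i^2q_i=1$, and $\sum t_if_i$ is the required map.
\end{proof}

The second lemma concerns $\Z^m$ with the standard scalar product. What matters is that the modulus $2$ does not depend on the equations, although the threshold for ``sufficiently large'' does.

\begin{lemma}\label{le:even}
Let $m=32D+12$ and let $Z\subset\Z^m$ be the set of solutions of $D$ homogeneous linear equations with rational coefficients. Then every sufficiently large even integer equals $z\cdot z$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Put $m'=8D+3$ and write $\Z^m=\Z^{m'}\otimes\Z^4$. The group $Y=\{u\in\Z^{m'}\mid u\otimes\Z^4\subset Z\}$ is defined by $4D$ equations. Choose a nonzero $u\in Y$ and let $Y'=Y\cap u^\perp$. This is a primitive subgroup of $\Z^{m'}$ of rank at least $4D+2>m'/2$.

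For a prime $p$, the image of $Y'$ in $\mathbb F_p^{m'}$ has dimension greater than $m'/2$, so it is not totally isotropic. Thus $p\nmid y\cdot y'$ for some $y,y'\in Y'$. One of $y$, $y'$, $y+y'$ then has a norm not divisible by $p$ if $p$ is odd, and not divisible by $4$ if $p=2$. By the Chinese remainder theorem, there is a $v\in Y'$ congruent to this vector modulo $p^2Y'$ for each prime $p$ dividing $2(u\cdot u)$. Then $v\neq0$ and $\gcd(u\cdot u,v\cdot v)$ divides $2$.

Now $Z$ contains $(u\otimes\Z^4)\perp(v\otimes\Z^4)$. By Lagrange's theorem it represents $a(u\cdot u)+b(v\cdot v)$ for all $a,b\in\N$, and these numbers include all large even integers.
\end{proof}

\begin{proposition}\label{pr:chain}
Let $E_0\subset E_1\subset\cdots$ be a chain of lattices and let $n\geq1$. Then some $E_l$ represents every lattice of rank at most $n$ that is represented by a member of the chain.
\end{proposition}

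\begin{proof}
Put $E=\bigcup E_j$ and $V=E\otimes\Q$. Write $V=V'\perp V''$, where $V'$ is the sum of the infinite-dimensional isotypic components and $V''$ the sum of the others. There are an integer $d\geq1$ and $\theta\in\co$ acting on $V$ as $d$ times the projection onto $V'$. Put $E''=E\cap V''$. This group is finitely generated, since it lies in the dual of any of its finitely generated subgroups of full rank. As $d-\theta$ preserves $E$, the projection of $E$ onto $V''$ lies in $d^{-1}E''$.

Suppose that the statement fails. Then for every $j$ there is a lattice $N_j$ of rank at most $n$, with a representation $\varphi_j\colon N_j\to E$, such that $N_j\not\to E_j$. This property survives passing to a subsequence of the $N_j$. By Proposition \ref{pr:models} we may therefore assume that
\[
N_j=(M,\;k_{1j}P_1+\dots+k_{sj}P_s)
\]
for a single model. Let $\varphi_j'$ and $\varphi_j''$ be the components of $\varphi_j$ in $V'$ and $V''$.

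We first construct the auxiliary sublattice. Since $M$ embeds into $V$, the action of $\theta$ on $M$ commutes with $\co$. So $P_i'(x,y)=P_i(\theta x,\theta y)$ is a positive semidefinite form on $M$, and
\begin{equation}\label{eq:primepart}
(\varphi_j')^*B=d^{-2}\sum_i k_{ij}P_i'.
\end{equation}
Put $T_i=[M,P_i']$, let $\tau_i\colon M\to T_i$ be the quotient map, and let $T=T_1\perp\dots\perp T_s$. Each $T_i\otimes\Q$ is a quotient of $\theta M\otimes\Q$, which embeds into $V'$. Set $D=n\rank T$ and $m=32D+12$. We apply Lemma \ref{le:embedding} to $V'$ and to the orthogonal sum $T\otimes\Z^m$ of $m$ copies of $T$. After clearing denominators, we get an integer $a\geq1$ and an $\co$-linear map
\[
\iota\colon T\otimes\Z^m\to E\cap V'
\]
which multiplies the form by $a^2$.

Passing to a further subsequence, we arrange the following:
\begin{enumerate}
\item the map $M\to d^{-1}E''/E''$ induced by $\varphi_j''$ does not depend on $j$;\label{it:glue}
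\item for each $i$, the residue of $k_{ij}$ modulo $2a^2d^2$ does not depend on $j$;\label{it:residue}
\item for each $i$, the sequence $(k_{ij})_j$ is either constant or tends to infinity.\label{it:infinity}
\end{enumerate}
Let $Z$ consist of those $z\in\Z^m$ for which $\iota(T\otimes z)$ is orthogonal to $\varphi_0(M)$. It is defined by at most $D$ linear equations. By \ref{it:residue}, \ref{it:infinity} and Lemma \ref{le:even}, for every large $j$ there are $z_1,\dots,z_s\in Z$ with
\[
z_i\cdot z_i=\frac{k_{ij}-k_{i0}}{a^2d^2}.
\]
Define an $\co$-linear map on $M$ by
\[
\psi(x)=\varphi_0'(x)+\sum_{i=1}^s\iota\bigl(\tau_i(x)\otimes z_i\bigr)+\varphi_j''(x).
\]
The $s+2$ summands have mutually orthogonal images. Indeed, the last one lies in $V''$ and the others in $V'$, the $T_i$ are orthogonal to each other, and $z_i\in Z$. Using \eqref{eq:primepart}, we obtain
\[
\psi^*B=d^{-2}\sum_ik_{i0}P_i'+d^{-2}\sum_i(k_{ij}-k_{i0})P_i'+(\varphi_j'')^*B=\varphi_j^*B.
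\]
Moreover, $\varphi_0'+\varphi_j''=\varphi_0+(\varphi_j''-\varphi_0'')$, and the bracket takes values in $E''$ by \ref{it:glue}. So $\psi$ is a representation of $N_j$ by
\[
\varphi_0(M)+E''+\iota(T\otimes\Z^m).
\]
This is a finitely generated subgroup of $E$ which does not depend on $j$. It lies in some $E_l$, and for large $j\geq l$ we reach a contradiction with $N_j\not\to E_j$.
\end{proof}

It remains to perform the escalation. The method goes back to Conway--Schneeberger and Bhargava \cite{Bh}; we apply K\H{o}nig's lemma to the escalation tree as in \cite[Sec.~3]{KR}.

\begin{proof}[Proof of Theorem \ref{th:finite}]
We may assume that $S=\{N_1,N_2,\dots\}$ is infinite. Consider the tree whose vertices at level $l$ are the positive semidefinite integer-valued forms $\beta$ on $N_1\oplus\dots\oplus N_l$ such that $\beta$ restricts to the given form on each summand and the lattice $[N_1\oplus\dots\oplus N_l,\beta]$ is not $S$-universal. The parent of a vertex is its restriction to the first $l-1$ summands. By the Cauchy--Schwarz inequality, each level is finite.

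An infinite path would give a chain of lattices, none of them $S$-universal, such that every member of $S$ is represented by one of them. Proposition \ref{pr:chain} excludes this. By K\H{o}nig's lemma, some level $l$ is empty.

Now let $L$ represent $N_1,\dots,N_l$. The sum of these representations is a map $N_1\oplus\dots\oplus N_l\to L$; let $\beta$ be the pull-back of $B$. As $\beta$ is not a vertex, the lattice $[N_1\oplus\dots\oplus N_l,\beta]$ is $S$-universal, and it is represented by $L$. Hence $\CC=\{N_1,\dots,N_l\}$ has the required property.
\end{proof}

The following consequence illustrates why it is useful to allow arbitrary orders. For the standard facts on abelian varieties, see \cite[\S\S19--21]{Mu}.

\begin{corollary}\label{co:abelian}
Let $A$ be an abelian variety over a field and $\Lambda$ a set of polarisations of $A$. There is a finite $\Lambda_0\subset\Lambda$ with the following property. If $(A',\mu)$ is a polarised abelian variety of any dimension and every member of $\Lambda_0$ is the pull-back of $\mu$ along some homomorphism $A\to A'$, then so is every member of $\Lambda$.
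\end{corollary}

\begin{proof}
Fix a polarisation $\lambda_0$ of $A$ and an integer $d\geq1$ such that $d\lambda_0^{-1}$ is a homomorphism. Let $*$ be the Rosati involution of $\lambda_0$, and let $\co$ be the opposite ring of the order $\End(A)\cap\End(A)^*$. It acts on $\Hom(A,A')$ by composition. The form
\[
B_\mu(f,g)=d\Tr(\lambda_0^{-1}f^\vee\mu g)
\]
is symmetric, invariant and integer-valued. It is positive definite by the positivity of the Rosati involution on $A\times A'$. So it defines a lattice $L(A',\mu)$.

Since $\co$ has finite index in $\End(A)$, an $\co$-linear map $L(A,\lambda)\to L(A',\mu)$ has the shape $g\mapsto fg$ with $f\in\Hom(A,A')$. By the nondegeneracy of the trace pairing, it preserves the forms if and only if $f^\vee\mu f=\lambda$. It remains to apply Theorem \ref{th:finite} to $S=\{L(A,\lambda)\mid\lambda\in\Lambda\}$.
\end{proof}

\section{Finiteness of obstructions}\label{se:obstructions}

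\emph{Throughout this section, $\LL$ is an admissible class and $S$ is a set of lattices of rank at most $n$.} We prove the Obstruction Theorem in a slightly stronger form, which compares all represented lattices of rank at most $n$ and not only those in $S$.

\begin{theorem}\label{th:obstructions}
There are finitely many lattices $F_1,\dots,F_t\in\LL$, none of them $S$-universal, with the following property. For every $L\in\LL$ that is not $S$-universal, one of the $F_j$ represents all lattices of rank at most $n$ that are represented by $L$.

In particular, there are only finitely many obstructions, and every nonempty set $X(L)$ with $L\in\LL$ contains one of them.
\end{theorem}

A summand with a large minimum cannot help a lattice to represent a given small lattice. This observation also underlies the construction of lattices with a single exception in \cite[Prop.~3.1]{KKR}. We choose one such summand $W$ for all $L$ at once, in such a way that it makes representability monotone in the parameters of Proposition \ref{pr:models}.

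\begin{lemma}\label{le:tail}
Let finitely many models $(M;P_1,\dots,P_s)$ and an integer $b\geq1$ be given. Then there are an integer $q\geq1$ and a lattice $W\in\LL$ such that:
\begin{enumerate}
\item $Q(w)>b$ for all nonzero $w\in W$.\label{it:minimum}
\item For every lattice $L$, each of the models and all $k,u\in\N^s$, if $[M,P_k]\to L$, then $[M,P_{k+qu}]\to L\perp W$.\label{it:monotone}
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many lattices $T=[M,P_i]$. By admissibility, we find a common $e\geq1$ and lattices $U_T\in\LL$ with $T(e)\to U_T$. Put $q=e(b+1)$, and let $W$ be the orthogonal sum of four copies of $U_T(b+1)$ for each pair $(M,i)$. Then $W\in\LL$ and \ref{it:minimum} holds.

For each $i$ we have an $\co$-linear map $g_i\colon M\to U_T(b+1)$ with $g_i^*B=qP_i$. Write $u_i=a_1^2+a_2^2+a_3^2+a_4^2$. The map $(a_1g_i,a_2g_i,a_3g_i,a_4g_i)$ into the four copies pulls $B$ back to $qu_iP_i$. We add these $s$ maps to a map $f\colon M\to L$ with $f^*B=P_k$. Their images are mutually orthogonal, so \ref{it:monotone} follows from Observation \ref{ob:semidefinite}.
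\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obstructions}]
Let $\CC$ be the finite set from Theorem \ref{th:finite}. Choose $b\geq1$ such that each member of $\CC$ is generated by vectors $x$ with $Q(x)\leq b$. Take the models from Proposition \ref{pr:models}, and let $q$ and $W$ be given by Lemma \ref{le:tail}.

We claim that if $L$ is not $S$-universal, then neither is $L\perp W$. Indeed, $L$ fails to represent some $N\in\CC$. A representation of $N$ by $L\perp W$ would send the chosen generators to vectors with zero component in $W$, and so it would be a representation by $L$.

Introduce variables $z_1,\dots,z_s$, and one more variable $y_{M,\rho}$ for each model and each $\rho\in\{0,\dots,q-1\}^s$. To a lattice $L$ we attach the monomial ideal
\[
I(L)=\bigl(\,y_{M,\rho}\,z_1^{u_1}\cdots z_s^{u_s}\;\bigm|\;u\in\N^s,\ [M,P_{\rho+qu}]\to L\,\bigr)
\]
in the polynomial ring over $\Q$ in these variables. Its key property is the following:
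\begin{equation}\label{eq:key}
\text{if }I(L)\subset I(L'),\ \rank N\leq n\text{ and }N\to L,\quad\text{then }N\to L'\perp W.
\end{equation}
To see this, write $N$ as $(M,P_{\rho+qu})$. The monomial $y_{M,\rho}z^u$ lies in $I(L)$, hence in $I(L')$. So it is divisible by one of the generators of $I(L')$. This generator must be $y_{M,\rho}z^{u'}$ with $u-u'\in\N^s$ and $[M,P_{\rho+qu'}]\to L'$. Now Lemma \ref{le:tail}\ref{it:monotone} gives $N\to L'\perp W$.

Consider the set of all ideals $I(L)$ where $L\in\LL$ is not $S$-universal. The polynomial ring is Noetherian, so each of them is contained in a maximal member of this set. The maximal members are pairwise incomparable. By Maclagan's theorem there are only finitely many of them, say $I(L_1),\dots,I(L_t)$. Put $F_j=L_j\perp W\in\LL$. These lattices are not $S$-universal by the claim, and they have the required property by \eqref{eq:key}.

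Finally, the sets $X(F_j)$ are nonempty, and every nonempty $X(L)$ with $L\in\LL$ contains one of them. So the obstructions are exactly the minimal sets among $X(F_1),\dots,X(F_t)$.
\end{proof}

Let $X_1,\dots,X_r$ be the obstructions. Define the \emph{type} of $N\in S$ to be $\{j\mid N\in X_j\}$. A family of types is an \emph{irredundant cover} if its union is $\{1,\dots,r\}$ and this fails for every proper subfamily. We can now answer Questions (I) and (II).

\begin{theorem}\label{th:criteria}
The $(S,\LL)$-criterion sets have the following properties.
\begin{enumerate}
\item $\CC\subset S$ is a criterion set if and only if it meets each of $X_1,\dots,X_r$.\label{it:transversal}
\item The minimal criterion sets are obtained by choosing an irredundant cover and one lattice of each type in it. In particular, each has at most $r$ elements, and they all have the same size if and only if all irredundant covers do.\label{it:covers}
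\item The union of all minimal criterion sets is $X_1\cup\dots\cup X_r$. There are finitely many of them if and only if all $X_j$ are finite.\label{it:union}
\item The minimal criterion set is unique if and only if all $X_j$ are singletons.\label{it:unique}
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{it:transversal} is immediate from Theorem \ref{th:obstructions}. By this part, a criterion set is minimal if and only if each of its members lies in some $X_j$ containing no other member. This is a restatement of \ref{it:covers}, and it shows that minimal criterion sets lie in $X_1\cup\dots\cup X_r$.

Conversely, let $N\in X_j$. The obstructions are pairwise incomparable, so for each $i\neq j$ we can pick a lattice in $X_i\setminus X_j$. Together with $N$, these lattices form a finite criterion set. Any minimal criterion set inside it meets $X_j$ exactly in $\{N\}$. This proves \ref{it:union}. It also shows that an obstruction with two elements gives two different minimal criterion sets. The other implication in \ref{it:unique} follows from \ref{it:transversal}.
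\end{proof}

\begin{remark}
Some assumption on $\LL$ is needed. Let $\co=\Z$, and let both $S$ and $\LL$ consist of all lattices of rank one. Then $X(\qf{a})$ is an obstruction for every squarefree $a$. The bound on the rank is needed as well: the set of all the cubic lattices $I_m=\qf{1,\dots,1}$ has neither a finite criterion set nor an obstruction.
\end{remark}

\section{Sizes of minimal criterion sets}\label{se:sizes}

\emph{In this section, $\co=\Z$ and $\LL$ is the class of all lattices}, i.e.\ of positive definite forms with an integral matrix. We show that the obstructions can intersect in any prescribed pattern. The construction uses unimodular summands, as do examples in \cite{EKK}.

Recall that a unimodular sublattice is always an orthogonal summand, and that the decomposition of a lattice into indecomposable summands is unique \cite[82:15 and 105:1]{OM}. Let $\Gamma_j=D_{8j}^+$ be the usual even unimodular lattice of rank $8j$, so that $\Gamma_1=E_8$. It is indecomposable, because its roots form an irreducible root system of full rank. Hence $L$ represents $\Gamma_j$ if and only if $\Gamma_j$ is one of its indecomposable summands. It follows that $L$ represents an orthogonal sum of distinct lattices $\Gamma_j$ as soon as it represents each of them.

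\begin{proposition}\label{pr:realisation}
Let $Y_1,\dots,Y_r$ be pairwise incomparable nonempty sets with a finite union $\Omega$. Assume that no two points of $\Omega$ lie in exactly the same sets $Y_j$. Then there are a finite set $S$ of lattices and a bijection $\Omega\to S$ which maps $Y_1,\dots,Y_r$ onto the obstructions of $S$.
\end{proposition}

\begin{proof}
For $\omega\in\Omega$, let $N_\omega$ be the orthogonal sum of the lattices $\Gamma_j$ with $\omega\in Y_j$. These lattices are pairwise non-isometric; let $S$ be the set of them. By the discussion above, $X(L)$ corresponds to the union of those $Y_j$ for which $\Gamma_j\not\to L$. The orthogonal sum of all $\Gamma_i$ with $i\neq j$ and $i\leq r$ has exceptional set corresponding to $Y_j$. So the minimal nonempty exceptional sets correspond precisely to $Y_1,\dots,Y_r$.
\end{proof}

\begin{proof}[Proof of the Size Theorem]
The set of sizes is finite by Theorem \ref{th:criteria}\ref{it:covers}. Conversely, let $a_1<\dots<a_t$ be positive integers. Take disjoint sets $C_1,\dots,C_t$ with $|C_i|=a_i$, and let the $Y_j$ be all the sets which consist of exactly one point from each $C_i$. They are pairwise incomparable. Of any two points, at least one lies in a set $C_i$ with $a_i\geq2$, and then some $Y_j$ contains the other point but not this one. So Proposition \ref{pr:realisation} applies.

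A set meets every $Y_j$ if and only if it contains one of the $C_i$. By Theorem \ref{th:criteria}\ref{it:transversal}, the minimal criterion sets therefore correspond to $C_1,\dots,C_t$, and their sizes are $a_1,\dots,a_t$.
\end{proof}

In this construction all obstructions are finite. Infinite ones occur already for very simple sets.

\begin{example}
Let $S=\{I_4\}\cup\{E_8\perp\qf{k}\mid k\geq1\}$. A lattice representing $I_4$ and some $E_8\perp\qf{k}$ contains $E_8\perp I_4$, so it is $S$-universal. The lattice $E_8\perp E_8\perp\qf{1}$ has exceptional set $X_1=\{I_4\}$, since $E_8$ represents all even positive integers. The lattice $I_4$ has exceptional set $X_2=S\setminus X_1$. Thus $X_1$ and $X_2$ are the obstructions, and the minimal criterion sets are the infinitely many pairs $\{I_4,\,E_8\perp\qf{k}\}$.
\end{example}

Let us conclude with what the method does not give. The proof of Theorem \ref{th:obstructions} is not effective, and it provides no bound on the number of obstructions. This is already of interest for the set $\Phi_n$ of all $\Z$-lattices of rank $n$. For $n\geq9$, the result of Kim, Lee and Oh \cite{KLO} together with Theorem \ref{th:criteria} shows that $\Phi_n$ has an infinite obstruction. Its infinitely many minimal criterion sets have bounded size, but we do not know the sizes.

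\begin{question}
How fast does the number of obstructions of $\Phi_n$ grow with $n$?
\end{question}

\begin{question}
Are the obstructions of $\Phi_n$ pairwise disjoint?
\end{question}

By Theorem \ref{th:criteria}\ref{it:covers}, a positive answer to the last question would imply that all minimal criterion sets for $\Phi_n$ have the same size, namely the number of obstructions.

\end{document}
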